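\documentclass[10pt]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\CE}{C_{\mathrm{MMSE}}}
\newcommand{\e}{\epsilon}
\newcommand{\nn}{\nonumber}

\title{The MMSE Capacity of Discrete Memoryless Channels with Feedback: A Deterministic Control Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A real message is sent over $n$ uses of a channel with noiseless feedback. Ardestanizadeh and Franceschetti defined the \emph{MMSE capacity} as the best exponential decay rate of the mean square error, and bounded it above by the Shannon capacity. This paper characterizes it for every discrete memoryless channel. The MMSE capacity is the limiting value of a deterministic control game with single-letter dynamics, in which an adversary steers a branching set of competing hypotheses. The optimal exponent at block length $n$ converges to it at a polynomial rate, so it can be computed to any accuracy. The same holds for every moment of the error. When the two-message exponent of the channel is concave in its parameter, the game is solved and a single-letter formula follows. This case includes the $q$-ary symmetric, erasure, and binary-input symmetric channels.
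\end{abstract}

\section{Introduction}
A transmitter with feedback knows the receiver's posterior and can steer it. Communication with feedback is therefore a control problem, and a basic question is how fast the estimation error can be driven to zero.

Ardestanizadeh and Franceschetti~\cite{AF} posed this question for a message uniform on the unit interval and a fixed block length. They proved that the MMSE capacity satisfies $\CE\le C$, where $C$ is the feedback capacity \cite[Theorem~1]{AF}. They also showed that equality holds when the error probability decays fast enough at all rates below $C$, as on certain Gaussian channels. On a discrete memoryless channel (DMC) the inequality is typically strict, and the value of $\CE$ was left open.

We obtain two results. First, for every DMC and every moment of the error, the optimal exponent exists and is the limiting value of a deterministic game (Theorem~\ref{main}). The game does not involve the block length. Its state consists of finitely many hypotheses, each described by an accumulated divergence and an accumulated information, together with their genealogy. Both limits come with explicit error bounds.

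Second, we solve the game for channels with a concave two-message exponent (Theorem~\ref{closed}). The answer can be strictly below both the bound given by Gallager's function and the two-message bound. For the remaining channels we have a computable characterization, but no single-letter formula.

We next relate these results to earlier work. Burnashev and Zigangirov~\cite{BZ} studied interval estimation from controlled binary observations. Merhav~\cite{Merhav} gave upper and lower bounds on the moment exponents of a DMC without feedback, which meet asymptotically for very small and very large moments. Sahai and Mitter~\cite{SM} related moment stabilization to anytime capacity. Sahai~\cite{Sahai} proved an upper bound on fixed-delay reliability in terms of Gallager's function for symmetric channels, and achieved it for erasure channels and for symmetric channels with positive zero-error capacity. The recent preprint~\cite{FL} gives a limiting characterization of the block \emph{error probability} exponent with feedback. Such an exponent only bounds $\CE$, because one code must control errors at all scales at once.

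Our proofs use several known ideas. The simulation of one controlled system by another is the method of control with a guide of Krasovskii and Subbotin~\cite{KS}. The passage from repeated play to a deterministic game is in the spirit of Vieille~\cite{Vieille}. The adversary who keeps several messages in contention and then reduces them to two goes back to Berlekamp~\cite{Berlekamp}. The new ingredient is a code that tracks exponentially many messages, at all scales, with a subexponential number of hypotheses.

Section~\ref{defs} defines the problem and the game. Section~\ref{cap} proves the general characterization, and Section~\ref{conc} gives the single-letter formula and examples. Section~\ref{con} concludes.

Notation: Logarithms are natural and $D(\cdot\|\cdot)$ is relative entropy. For a set $A\subset(0,1)$, $|A|$ is its Lebesgue measure and $f(A)=\int_Af$.

\section{Definitions and Control Approach}\label{defs}
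Let $W(y|x)$ be a DMC with finite alphabets $\Xc$ and $\Yc$. Zero entries are allowed, and $\eta$ denotes the smallest positive entry. The message $M$ is uniform on $(0,1)$. An $n$-code sends $X_t=x_t(M,Y^{t-1})$ for $t=1,\ldots,n$ and forms an estimate $\hat M(Y^n)$. For $\rho>0$ let
\[
D_n=\inf\mathsf{E}|M-\hat M|^\rho,\qquad \Ec_n=-\tfrac1n\log D_n,
\]
where the infimum is over $n$-codes. The MMSE capacity of \cite{AF} is $\CE=\frac12\liminf\Ec_n$ with $\rho=2$. By conditioning on any randomness of the encoder, we may assume that it is deterministic.

After outputs $y^t$, the state of the receiver is the unnormalized posterior
\[
f(m)=\prod_{s\le t}W(y_s|x_s(m,y^{s-1}))\le1 .
\]
The distortion of a code with the best decoder is
\begin{align}\label{dist}
\sum_{y^n}\min_z\int|m-z|^\rho f(m)\,dm .
\end{align}
Gallager's function~\cite{Gallager} is
\[
E_0(\rho)=\max_Q-\log\sum_y\Big(\sum_xQ(x)W(y|x)^{\frac1{1+\rho}}\Big)^{1+\rho}.
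\]
Constants in $O(\cdot)$ depend only on $\rho,|\Xc|,|\Yc|,\eta$.

The following game replaces the state $f$ by finitely many \emph{particles}. Informally, particle $i$ is a set of messages of measure $e^{-nI_i}$ that stays plausible with probability $e^{-nc_i}$, and particles $i$ and $j$ are at distance $e^{-nI_{ij}}$.

\begin{defn}
The game with $B$ rounds and $k\ge1$ branchings is played by an \emph{encoder} and \emph{nature}, with perfect information. Each particle $i$ has a cost $c_i$ and an information $I_i$. Initially there is one particle, with $c=I=0$.
\begin{enumerate}
\item Before any round, and after the last one, nature may perform \emph{branchings}, at most $k$ in total. A branching replaces each particle by zero, one, or two copies of itself. For distinct particles, $I_{ij}$ is the information of their last common ancestor when it was duplicated.
\item In a round, the encoder chooses a pmf $Q_i$ on $\Xc$ for each particle. Nature then makes a \emph{move}: it chooses pmfs $P_i$ on $\Xc\times\Yc$ with a common $\Yc$-marginal $V$, such that
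\begin{align*}
\Delta c_i&=D(P_i\|Q_i\times W),\\
\Delta I_i&=D(P_i\|Q_i\times V)
\end{align*}
are finite. Then $c_i$ grows by $\Delta c_i/B$ and $I_i$ by $\Delta I_i/B$.
\item The payoff is
\[
\min_{i\ne j}\ \big\{\max(c_i,c_j)+\rho I_{ij}\big\}.
\]
It is $+\infty$ if fewer than two particles remain or if nature ever has no move.
\end{enumerate}
The encoder maximizes and nature minimizes. The value is denoted by $v(B,k)$.
\end{defn}

One round can be solved explicitly. Given weights $w_i>0$ and $\phi_i\ge0$, put $r_i=w_i+\phi_i$, $\omega=\sum_iw_i$, and
\[
F(w,\phi;Q)=-\omega\log\sum_y\prod_i\Big(\sum_xQ_i(x)W(y|x)^{\frac{w_i}{r_i}}\Big)^{\frac{r_i}\omega}.
\]
The \emph{weighted cost} of a move is $\sum_i(w_i\Delta c_i+\phi_i\Delta I_i)$. For an integer $q\ge|\Xc|^2$, let $\Qc_q$ be the set of pmfs whose entries are multiples of $1/q$. Let $F_q(w,\phi)$ be the maximum of $F$ over $Q_i\in\Qc_q$, and put
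\[
\e=|\Xc|^2/q,\qquad\Lambda=\log(2q/\eta).
\]

\begin{lem}\label{round}
\begin{enumerate}
\item[(a)] The least weighted cost of a move is $F(w,\phi;Q)$. When $F$ is maximized, $Q_i$ can be taken to be a point mass whenever $\phi_i=0$.
\item[(b)] Every pmf $Q_i$ has a rounding $\tilde Q_i\in\Qc_q$ with $\tilde Q_i\le(1+\e)Q_i$. Moreover, $F(w,\phi;\tilde Q)\ge F(w,\phi;Q)-\e\sum_ir_i$.
\item[(c)] If all $Q_i\in\Qc_q$, every move has $\Delta c_i,\Delta I_i\le\Lambda$. If $F_q<\infty$, then against arbitrary $Q_i$ nature has a move with $\Delta c_i,\Delta I_i\le\Lambda$ and weighted cost at most $F_q+\e\sum_ir_i$.
\end{enumerate}
\end{lem}
\IEEEproof See Appendix~\ref{appround}.

Nature can keep one particle, use the weights $(1,\rho)$, and duplicate the particle at the end. Hence
\begin{align}\label{E0}
0\le v(B,k)\le E_0(\rho).
\end{align}

\section{MMSE Capacity}\label{cap}
The next two lemmas compare codes with the game. In both, $n$ is sufficiently large, $k=\lceil n^{3/4}\rceil$, and $B\ge n^2$.

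\begin{lem}\label{conv}
For every $N\ge n/2$, $\ \Ec_N\le v(B,k)+O(n^{-1/20})$.
\end{lem}
\IEEEproof See Appendix~\ref{appconv}.

\begin{lem}\label{ach}
$\Ec_n\ge v(B,k)-O(n^{-1/20})$.
\end{lem}
\IEEEproof See Appendix~\ref{appach}.

\begin{thm}\label{main}
For every DMC and every $\rho>0$, the limit $\Ec(\rho)=\lim_n\Ec_n$ exists, and
\begin{align*}
|\Ec_n-\Ec(\rho)|&=O(n^{-1/20}),\\
|v(B,k)-\Ec(\rho)|&=O(k^{-1/15})\quad\text{for all }B\ge k^3 .
\end{align*}
In particular, with $\rho=2$,
\[
\CE=\tfrac12\lim_{k\to\infty}v(k^3,k).
\]
\end{thm}
\begin{IEEEproof}
The two lemmas give
\begin{align}\label{key}
\Ec_N\le\Ec_n+O(n^{-1/20})\quad\text{for all }N\ge n/2 .
\end{align}
Letting $N\to\infty$ and then $n\to\infty$ shows that $\limsup\Ec_N\le\liminf\Ec_n$. So the limit exists, and $\Ec(\rho)\le\Ec_n+O(n^{-1/20})$.

Next apply \eqref{key} to the pairs $(2^jn,2^{j+1}n)$ and sum over $j\ge0$. The errors form a geometric series, so $\Ec_n\le\Ec(\rho)+O(n^{-1/20})$.

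Finally, given $k$, take $n=\lfloor k^{4/3}\rfloor$. Then $\lceil n^{3/4}\rceil=k$ and $n^2\le k^3$, and the two lemmas with $N=n$ give the bound on $v(B,k)$.
\end{IEEEproof}

\begin{cor}\label{corcomp}
For every DMC, $\CE\le E_0(2)/2\le C$. The second inequality is strict if $W$ has positive entries and $C>0$. For rational $W$, $\CE$ can be computed to any prescribed accuracy.
\end{cor}
\begin{IEEEproof}
The first inequality follows from \eqref{E0}. For a fixed input law, Gallager's function is at most $\rho$ times the mutual information, with equality only if the information density is constant \cite[Theorem~5.6.3]{Gallager}. For positive $W$, a constant information density must be zero.

All constants in the appendices are effective, so it suffices to compute $D_n$. Quantizing $M$ to $J$ equal cells changes $\sqrt{D_n}$ by at most $1/J$. The quantized problem is a search over finitely many encoders.
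\end{IEEEproof}

\section{Channels with a Concave Two-Message Exponent}\label{conc}
For $0<t<1$, a finite probability vector $s$ with positive entries, $0<w\le1$ and $\phi\ge0$, define
\begin{align*}
G(t)&=\max_{x,x'}-\log\sum_yW(y|x)^tW(y|x')^{1-t},\\
H(s)&=\max_{x_1,x_2,\ldots}-\log\sum_y\prod_iW(y|x_i)^{s_i},\\
h(w,\phi)&=\max_{Q,x'}-\log\sum_yW(y|x')^{1-w}\\
&\qquad\qquad\times\Big(\sum_xQ(x)W(y|x)^{\frac w{w+\phi}}\Big)^{w+\phi},
\end{align*}
with $0^0=1$. Note that $G(t)=G(1-t)$, that $h(w,\phi)\ge G(w)$ for $w<1$, and that $h(1,\rho)=E_0(\rho)$. For $0<a\le1/2$ let
\[
\Gamma(a)=\min\Big\{\inf_{\max_is_i\le a}H(s),\ \inf_{1-a\le w\le1}h\Big(w,\rho\frac{w-a}{1-a}\Big)\Big\}.
\]
Merging two entries of $s$ cannot increase $H$. So vectors with at most $2/a+1$ entries suffice, and $\Gamma(a)$ is a single-letter quantity.

\begin{thm}\label{closed}
If $G$ is concave on $(0,1)$, or identically $+\infty$, then
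\begin{align}\label{formula}
\Ec(\rho)=\sup_{0<a\le1/2}\min\{G(a),\Gamma(a)\}.
\end{align}
\end{thm}
\begin{IEEEproof}
\emph{The encoder's strategy.} Fix $a$ and a finite $\alpha\le\min\{G(a),\Gamma(a)\}$. By concavity and symmetry, $G\ge\alpha$ on $[a,1-a]$. Put $p=\rho/(1-a)$, $\kappa=\sqrt B$ and $I_{ii}=\infty$. Since information never decreases, $I_{il}\ge\min(I_{ij},I_{jl})$ for all $i,j,l$. Define
\[
\Theta=\min_{j,\,z\in\mathbb R}\sum_ie^{-\kappa(c_i-apz)}\Big(e^{-\kappa p\min(z,I_{ij})}+e^{-\kappa pI_i}\Big),
\]
where $j$ ranges over the particles. The minimum is attained, since the sum diverges as $z\to\pm\infty$. Initially $\Theta\le2$.

A branching multiplies $\Theta$ by at most $4$. Indeed, if $j$ is deleted, we replace it by a survivor $j'$ with the largest $I_{jj'}$, which decreases no $I_{ij}$. Each particle has at most two copies. For a twin of $j$ we use $e^{-\kappa p\min(z,I_j)}\le e^{-\kappa pz}+e^{-\kappa pI_j}$.

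The payoff is at least $-\kappa^{-1}\log\Theta$. Indeed, in any pair $\{i,i'\}$ one member, say $i$, has $I_{ij}\le I_{ii'}$, and its first term in $\Theta$ is at least $e^{-\kappa(c_i+\rho I_{ii'})}$.

Before a round, take a minimizing $(j,z)$. Let $u_i$ and $u_i'$ be the shares in $\Theta$ of the two terms of particle $i$, and let $w_i=u_i+u_i'$. Call $i$ \emph{inner} if $I_{ij}\ge z$. The left derivative in $z$ shows that the inner $u_i$ sum to at least $a$. The right derivative shows that $u_j\le a$. Replacing $j$ by another inner particle changes no term, so $u_i\le a$ for every inner $i$.

The encoder can now make $F(w,pu';Q)\ge\alpha$.
\begin{itemize}
\item Suppose some inner particle has $w_i\ge a$. Then $pu_i'\ge p(w_i-a)$. Giving a common input to all other particles yields $F\ge h(w_i,p(w_i-a))\ge\alpha$.
\item Otherwise, give a common input to the particles that are not inner. Their total weight $s_0$ is at most $1-a$. If $s_0\ge a$, we get $F\ge G(s_0)\ge\alpha$. If $s_0<a$, we get $F\ge H(s)\ge\alpha$ for a vector $s$ with entries at most $a$.
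\end{itemize}
The encoder plays the rounding of this choice. By Lemma~\ref{round}, $-\kappa^{-1}\log\Theta$ then grows by at least
\[
\frac{\alpha-(1+p)\e}B-\frac{\kappa(1+p)^2\Lambda^2}{B^2}
\]
in the round. Letting $B\to\infty$, then $q\to\infty$, and then $k\to\infty$ gives $\Ec(\rho)\ge\alpha$.

\emph{Nature's strategy.} Let $\alpha$ exceed the right side of \eqref{formula}.

Suppose first that $G\ge\alpha$ everywhere, so that $\Gamma(a)<\alpha$ for all $a$. Random inputs and the power mean inequality give
\begin{align}\label{dust}
H(s)\ge E_0(\rho)\quad\text{if }\max_is_i\le1/(1+\rho).
\end{align}
Using in $h$ the pmf that attains $E_0(\rho)$, we obtain $\liminf_{a\to0}\Gamma(a)\ge E_0(\rho)$. Hence $\Ec(\rho)\le E_0(\rho)\le\alpha$.

Otherwise there is an $a$ with $G(a)\le\alpha$ and $\Gamma(a)<\alpha$. We take $a=1/2$ if $G(1/2)<\alpha$, and a root of $G(a)=\alpha$ if not. By concavity there is a $\mu\ge0$ with $G(t)\le\alpha+\mu(t-a)$ for all $t$. Below, $T$ is the fraction of rounds remaining, and $o(1)$ refers to $B\to\infty$.

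Consider two particles $i,j$ with $I_{ij}=0$. Their attainable pairs $(\Delta c_i,\Delta c_j)$ have a convex upper closure. For each $t$, Lemma~\ref{round} gives a move with $t\Delta c_i+(1-t)\Delta c_j\le G(t)$. By separation, nature can therefore keep $\Delta c_i\le\alpha+(1-a)\mu$ and $\Delta c_j\le\alpha-a\mu$, up to an arbitrarily small error. So if $c_j-c_i=\mu T+o(1)$, nature can hold the payoff to
\begin{align}\label{two}
ac_i+(1-a)c_j+T\alpha+o(1).
\end{align}

Suppose $H(s)<\alpha$ for some $s$ with entries at most $a$. Nature creates one particle for each entry and keeps $\sum_is_ic_i\le(1-T)\alpha$, using Lemma~\ref{round}(c) with $q$ large. It stops as soon as the two smallest costs $c_i\le c_j$ differ by at least $\mu T$, and deletes the other particles. The overshoot is $o(1)$, and $ac_i+(1-a)c_j\le\sum_ls_lc_l$. So \eqref{two} is at most $\alpha+o(1)$.

Suppose instead that $h(w,\rho\sigma)<\alpha$, where $w\ge1-a$ and $\sigma=(w-a)/(1-a)$. If $w=1$, then \eqref{E0} applies. So let $\sigma<1$. Nature creates two particles and keeps
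\begin{align}\label{inv}
wc_1+(1-w)c_2+\rho\sigma I_1\le(1-T)\alpha
\end{align}
until $|c_1-c_2|\ge\mu T$. If $c_1\ge c_2$ at that time, then \eqref{two} with $(i,j)=(2,1)$ is at most $\alpha+o(1)$, because $w\ge1-a$.

If $c_1<c_2$, nature has a second option. It can delete particle~2 and start the game afresh with $k$ further branchings. By Theorem~\ref{main}, or by \eqref{E0} if fewer than $k^3$ rounds remain, this holds the payoff to
\[
c_1+\rho I_1+T\Ec(\rho)+O(k^{-1/15})+o(1).
\]
The left side of \eqref{inv} equals
\[
(1-\sigma)\big(ac_1+(1-a)c_2\big)+\sigma(c_1+\rho I_1).
\]
So, up to the error terms, the better option gives at most $\alpha+T\sigma(\Ec(\rho)-\alpha)$. Letting $B\to\infty$ and then $k\to\infty$, we find
\[
\Ec(\rho)\le\alpha+\sigma\max\{\Ec(\rho)-\alpha,0\}.
\]
Since $\sigma<1$, it follows that $\Ec(\rho)\le\alpha$.
\end{IEEEproof}

The hypothesis holds whenever one pair of inputs attains $G(t)$ for all $t$. We give two examples with $\rho=2$.

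\subsection{Binary-Input Symmetric Channels}
\begin{cor}
For a binary-input output-symmetric channel, $\CE=E_0(2)/2$. For the binary symmetric channel with crossover probability $p$,
\[
\CE=\log2-\tfrac32\log\big(p^{1/3}+(1-p)^{1/3}\big).
\]
\end{cor}
\begin{IEEEproof}
The uniform input attains $E_0(2)$. We show that $G(1/4)$ and $\Gamma(1/4)$ are at least $E_0(2)$, by comparing the sums term by term.

Write the two entries of a column of $W$ as $\lambda e^{\pm\xi}$ with $\xi\ge0$; a zero entry is a limiting case. The function
\[
\psi(t)=\frac{\log\cosh(t\xi)}t=\xi\int_0^1\tanh(st\xi)\,ds
\]
is increasing and concave, with $\psi(0)=0$. The column contributes $\lambda e^{\psi(1/3)}$ to $e^{-E_0(2)}$. Averaged over the two orders of the inputs, it contributes $\lambda e^{\psi(1/2)/2}\le\lambda e^{\psi(1/3)}$ to $e^{-G(1/4)}$.

The term $H(s)$ is covered by \eqref{dust}. For $h$, let $b=1-w\in[0,1/4]$ and $r=w+\phi=3-11b/3$. With $Q$ and $x'$ uniform, the contribution is
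\[
\lambda e^{b\psi(b)+w\psi(w/r)}\le\lambda e^{\psi(b^2+w^2/r)}.
\]
The quantity $b^2+w^2/r$ is convex in $b$. It equals $1/3$ at $b=0$ and $0.3325$ at $b=1/4$, so it is at most $1/3$.
\end{IEEEproof}

\subsection{Larger Symmetric Channels}
Let $a_0=(5-\sqrt{17})/2\approx0.438$. For $a\ge a_0$, the point $w=(1+a)/(3-a)$ satisfies $w\ge1-a_0\ge1-a$ and $w+\phi=1$. At this point $h=G(w)\le G(a_0)$. For $a\le a_0$ we have $G(a)\le G(a_0)$. Thus \eqref{formula} gives $\CE\le G(a_0)/2$.

Consider the $8$-ary symmetric channel with diagonal entries $8/15$ and other entries $1/15$. Here $C\approx0.480$, the Gallager bound is $E_0(2)/2\approx0.138$, and the two-message bound is $G(1/2)/2\approx0.126$. However, $\CE\le G(a_0)/2<0.125$. In the game, nature gains by slowing the refinement of the leading hypothesis while it keeps a distant competitor plausible.

\section{Conclusion}\label{con}
For discrete memoryless channels, the upper bound of \cite{AF} can be replaced by an exact and computable characterization, with no assumption on the channel. The characterization is a control game, and it has a single-letter solution when $G$ is concave. Whether a single-letter solution exists for all channels remains open. We have not tried to optimize the convergence rates in Theorem~\ref{main}.

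\appendices
\section{Proof of Lemma~\ref{round}}\label{appround}
(a) The weighted cost equals
\begin{multline*}
\omega\sum_yV(y)\log V(y)\\
+\sum_ir_i\sum_{x,y}P_i(x,y)\log\frac{P_i(x|y)}{Q_i(x)W(y|x)^{w_i/r_i}}.
\end{multline*}
Minimizing first over each $P_i(\cdot|y)$ and then over $V$, by Gibbs' inequality, gives $F$. If $\phi_i=0$, the sum inside $F$ is concave in $Q_i$, so it is smallest at a point mass.

(b) Round down all entries but a largest one, and give it the remainder. That entry is at least $1/|\Xc|$ and grows by at most $|\Xc|/q$. The bound on $F$ follows from its definition.

(c) If $Q_i\in\Qc_q$, then $\Delta I_i\le\log q$, and
\[
\Delta c_i=\Delta I_i+\sum_{x,y}P_i(x,y)\log\frac{V(y)}{W(y|x)}\le\log\frac q\eta .
\]
Against arbitrary $Q_i$, nature uses its best move against the roundings $\tilde Q_i$. Each divergence then grows by at most $\log(1+\e)$.

\section{Proof of Lemma~\ref{conv}}\label{appconv}
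Fix an $N$-code, and a strategy of nature that holds the payoff to $v(B,k)+1/n$. We play the encoder against this strategy. At the same time we generate $y^N$ at random, from a law $P$ constructed along the way. Put
\[
q=n,\qquad E=\lceil n^{11/12}\rceil,\qquad\delta=\sqrt{kE}/N .
\]
Each particle is assigned a set $A_i$ of positive measure on which the current $f$ is a positive constant. Initially the set is $(0,1)$. With $y^t$ the outputs so far, define
\begin{align*}
\hat c_i&=\log\frac{P(y^t)}{f(A_i)},\qquad\hat I_i=\log\frac1{|A_i|},\\
\Phi&=\sum_i\Big(e^{\delta(\hat c_i-Nc_i)}+e^{\delta(\hat I_i-NI_i)}\Big).
\end{align*}
When a particle is duplicated, its copies receive the leftmost and rightmost thirds of $A_i$ by measure. These are at distance at least $|A_i|/3$. A branching multiplies $\Phi$ by at most $2\cdot3^\delta$.

\emph{A stage of the game.} Let $w_i$ and $\phi_i$ be the shares in $\Phi$ of the two terms of particle $i$, so that $\sum_ir_i=1$. The encoder plays a maximizer of $F_q(w,\phi)$ until nature branches, $\lceil B/E\rceil$ rounds have passed, or the game ends. There are $O(E)$ stages.

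Nature always has a move, so $F_q\le\Lambda$. If the stage takes a fraction $s\le2/E$ of the rounds, the weighted sum of the increments of $Nc_i$ and $NI_i$ is at least $sNF_q$.

\emph{The matching channel uses.} We now generate $\ell=\min(\lceil sN\rceil,N-t)$ further outputs. Over all stages this produces exactly $N$ outputs. Let $\gamma_i=w_i/r_i$ and $Z_i=\int_{A_i}f^{\gamma_i}$.

At each channel use, let $Q_i$ be the law of the input when the message has density $f^{\gamma_i}/Z_i$ on $A_i$. Output $y$ multiplies $Z_i$ by $\zeta_i(y)=\sum_xQ_i(x)W(y|x)^{\gamma_i}$. We allow only outputs that have positive probability under every rounding $\tilde Q_i$. For these $\zeta_i(y)\ge e^{-\Lambda}$, and
\[
\sum_{y\text{ allowed}}\prod_i\zeta_i(y)^{r_i/\omega}\ge e^{-(F_q+\e)/\omega}.
\]
Let $Z_i'$ be the value of $Z_i$ after $\ell$ uses, and let $\Pi=\prod_i(Z_i'/Z_i)^{r_i/\omega}$. The sum of $\Pi$ over allowed strings is at least $e^{-\ell(F_q+\e)/\omega}$.

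Discard the strings whose share of this sum is below $1/(2|\Yc|^\ell)$. Draw the next $\ell$ outputs from the others, with conditional probability $P'$ proportional to $\Pi$. Then
\[
P'\ge\frac1{2|\Yc|^\ell},\qquad\omega\log\frac{P'}\Pi\le\ell(F_q+\e)+\log2 .
\]
Now $f$ takes at most $J=(\ell+1)^{|\Xc||\Yc|}$ values on $A_i$. Replace $A_i$ by a level set $A_i'$ that contributes at least $Z_i'/J$ to $Z_i'$. If $f$ has been multiplied there by $L_i\in[\eta^\ell,1]$, then
\[
\frac{|A_i'|}{|A_i|}L_i^{\gamma_i}\ge\frac{Z_i'}{JZ_i}.
\]
The increments of $\hat I_i$ and $\hat c_i$ are $\log(|A_i|/|A_i'|)$ and $\log(P'|A_i|/(L_i|A_i'|))$. Their weighted sum is therefore at most
\[
\omega\log(P'/\Pi)+\log J\le\ell(F_q+\e)+\log(2J).
\]

\emph{Accumulated error.} All increments in a stage are at most $R=O(NE^{-1}\log n)$ in absolute value. Since $\ell\le sN+1$, Hoeffding's lemma shows that a stage increases $\delta^{-1}\log\Phi$ by at most
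\[
\Lambda+\ell\e+\log(2J)+O(\delta R^2).
\]
Hence, at all times and along every generated sequence,
\begin{align*}
\delta^{-1}\log\Phi&=O\big(k/\delta+k+E\log(nN)+N\e+E\delta R^2\big)\\
&=O(Nn^{-1/12}\log^2n).
\end{align*}
Call this upper bound $\Delta$. It bounds every $\hat c_i-Nc_i$ and every $\hat I_i-NI_i$.

Let $i,j$ attain the payoff. Their sets are at distance $d\ge e^{-NI_{ij}-\Delta}/3$. Each has mass at least $P(y^N)e^{-N\max(c_i,c_j)-\Delta}$. Any estimate is at distance at least $d/2$ from one of the two sets. So the term of $y^N$ in \eqref{dist} is at least
\[
6^{-\rho}P(y^N)\,e^{-N(v(B,k)+1/n)-(1+\rho)\Delta}.
\]
Summing over $y^N$ proves the lemma.

\section{Proof of Lemma~\ref{ach}}\label{appach}
Fix an encoder strategy that guarantees payoff at least $v(B,k)-1/n$. The code simulates a play of the game in which it acts as nature. The simulation depends only on past outputs, so both terminals can run it. Put
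\begin{gather*}
\theta=n^{-1/20},\quad q=\lceil\theta^{-2}\rceil,\quad\delta=\theta^4,\quad\ell=\lceil\sqrt n\rceil,\\
C_0=E_0(\rho)+\log|\Yc|+1,\quad\chi(x)=\frac{C_0\max(x,0)^2}{\theta^2n}.
\end{gather*}
Some channel uses will be matched with $b=\lceil B/((1-\theta)n)\rceil$ rounds each. In this appendix $c_i$, $I_i$ and $I_{ij}$ are multiplied by $B/b\ge(1-2\theta)n$, so that a round adds $\Delta c_i/b$ and $\Delta I_i/b$.

\subsection{Atoms}
Let $K$ be the least power of $q^\ell$ with $\log K\ge\theta n$. Consider the $K$-ary tree of subintervals of $(0,1)$. An \emph{atom} is a nonempty union of children of a single node; we call these children its \emph{cells}. Thus
\begin{align}\label{diam}
\operatorname{diam}A\le K|A|.
\end{align}
An atom is \emph{large} if its number of cells is a multiple of $q^\ell$, and \emph{small} if it has fewer than $q^\ell$ cells.

Time is divided into epochs of $\ell$ channel uses. At the start of an epoch we have disjoint atoms, each large or small, and $f$ is a positive constant on each. The atoms correspond one-to-one to the particles. Initially the only atom is $(0,1)$. The \emph{lag} of an atom is
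\[
x=I-s-\log(1/|A|),
\]
where $I$ is the information of its particle, and $s$ is the part of $I$ gained while the atom or an ancestor was small.

At the end of each epoch we do the following.
\begin{enumerate}
\item Split each large atom into the level sets of $f$ with $f>0$. Split each level set into a large and a small atom, either of which may be absent.
\item In every $\lceil\theta^3n/\ell\rceil$-th epoch, replace each small atom by its cells. Each cell becomes a large atom, made of its $K$ children.
\item \emph{Drop} each atom whose node has depth at least $C_0/\theta$ or whose lag exceeds $\theta n$. Dropped messages send arbitrary inputs from then on.
\end{enumerate}
Nature mirrors these operations by branchings. An atom has at most $(\ell+1)^{|\Xc||\Yc|}$ level sets. So during $n$ channel uses the number of these branchings is at most
\[
S=O\big((n/\ell)\log n+\theta^{-3}\ell\log q\big)=O(n^{13/20}\log n).
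\]
A line of descent is small for at most one period of $O(\theta^3n)$ uses at each depth. Hence $s=O(\theta^2n\Lambda)\le\theta n$.

\subsection{The potential}
Let $x_0$ and $I_0$ be the lag and the information of an atom $A$ at the start of the epoch. Put $\tau=\chi'(x_0)\le2C_0/\theta$ if $A$ is large, and $\tau=0$ if it is small. During the epoch define
\begin{align*}
T_A&=|A|^{-\tau}\Big(\int_Af^{\frac1{1+\tau}}\Big)^{1+\tau}e^{c+\chi(x_0)+\tau(I-I_0)},\\
\Psi&=\Big(\sum_AT_A^\delta\Big)^{1/\delta}.
\end{align*}
At the start of the epoch, $T_A=f(A)e^{c+\chi(x_0)}$. Initially $\Psi=1$.

The cells of a large atom are labeled evenly by the $q$-ary strings of length $\ell$. The $t$-th digit determines the input at the $t$-th use of the epoch. So at each use we can give the atom any input law $Q_A\in\Qc_q$, independently of its earlier inputs in the epoch. A small atom always gets a point mass. In both cases, output $y$ multiplies $T_A$ by
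\[
R_A(y)=\Big(\sum_xQ_A(x)W(y|x)^{\frac1{1+\tau}}\Big)^{1+\tau},
\]
which is either $0$ or in $[e^{-(1+\tau)\Lambda},1]$.

Consider a level set $A'$ of a large atom $A$ at the end of the epoch. Since $|A'|\ge q^{-\ell}|A|$, its lag $x'$ satisfies $|x'-x_0|\le\ell\Lambda$. Restricting the integral in $T_A$ to $A'$ gives
\[
f(A')\,e^{c+\chi(x_0)+\tau(x'-x_0)}\le T_A .
\]
By Taylor's formula,
\[
f(A')e^{c+\chi(x')}\le T_A\exp\big(C_0\ell^2\Lambda^2/(\theta^2n)\big).
\]
Passing to a subset decreases both the mass and the lag. A small atom keeps its lag during the epoch. So the operations at the ends of all epochs together multiply $\Psi$ by at most
\begin{align}\label{ends}
2^{S/\delta}\exp\big(O(\sqrt n\,\Lambda^2\theta^{-2})\big)=e^{O(\theta n)}.
\end{align}

\subsection{One channel use}
Let there be $\nu$ atoms, with weights $w_A=T_A^\delta/\Psi^\delta$ and $\phi_A=\tau_Aw_A$. Choose input laws attaining $F_q(w,\phi)$, with point masses where $\tau_A=0$. Then $\sum_y\prod_AR_A(y)^{w_A}=e^{-F_q}$.

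If $\nu\ge|\Xc|/\theta$, we modify this choice. Take the $|\Xc|\lfloor\theta\nu/|\Xc|\rfloor$ atoms of least weight, whose total weight is at most $\theta$. Divide them evenly among the input letters, and give each its letter as a point mass.

Call $y$ \emph{fatal} if some $R_A(y)$ is zero, and \emph{regular} otherwise. Whether or not the modification was made, a fatal output annihilates at least a fraction $\theta/(2|\Xc|)$ of the atoms. If it was made, a regular output has $W(y|x)\ge\eta$ for all $x$. Thus in both cases
\begin{align}\label{reg}
\sum_{y\text{ regular}}\prod_AR_A(y)^{w_A}\le\eta^{-\theta}e^{-F_q},
\end{align}
and regular outputs exist only if $F_q<\infty$.

After a fatal output, nature deletes the annihilated particles by one branching, and no round is played. Then $\Psi$ does not increase.

After a regular output, $b$ rounds are played, or fewer if the game ends. Nature uses the moves of Lemma~\ref{round}(c) with weights $(w,\phi)$. The rounds multiply $T_A$ by $e^{g_A}$, where $g_A$ does not depend on the output and
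\[
0\le g_A\le(1+\tau_A)\Lambda,\qquad\sum_Aw_Ag_A\le F_q+O(\theta).
\]
By Hoeffding's lemma, $\Psi$ is multiplied by
\[
\Big(\sum_Aw_A(R_Ae^{g_A})^\delta\Big)^{1/\delta}\le e^{O(\delta\Lambda^2/\theta^2)}\prod_A(R_Ae^{g_A})^{w_A}.
\]
Let $\Psi_y$ be the potential after output $y$. Together with \eqref{reg}, this gives
\begin{align}\label{drift}
\sum_{y\text{ regular}}\Psi_y+\frac\theta{|\Yc|}\sum_{y\text{ fatal}}\Psi_y\le e^{O(\theta)}\Psi .
\end{align}

The code stops when no atom remains or when all $B$ rounds have been played. In the second case it closes the current epoch, and nature duplicates every particle once more. Later outputs are ignored.

The splits multiply the number of atoms by at most $2^S$ in total. So the first $n$ uses contain $O(S/\theta)=O(n^{7/10}\log n)$ fatal outputs. The game needs at most $(1-\theta)n+1$ regular outputs. Hence the code stops within $n$ uses, and nature uses at most $k$ branchings. Iterating \eqref{drift} and using \eqref{ends}, we obtain
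\begin{align}\label{sum}
\sum\Psi\le e^{O(\theta n)}
\end{align}
for the sum over any prefix-free set of output strings. In particular, $\Psi\le e^{O(\theta n)}$ along every string.

\subsection{The distortion}
An atom dropped for its depth has mass at most $e^{-C_0n}$. An atom dropped for its lag has mass at most $\Psi e^{-\chi(\theta n)}\le e^{-C_0n+O(\theta n)}$. There are at most $(n+1)|\Yc|^n$ output strings, and at most $2^S$ atoms for each. So dropped atoms contribute at most $e^{-nE_0(\rho)}$ to the distortion.

When the game ends, the decoder outputs a point of an atom $A^*$ of largest mass. Let $A$ be any remaining atom. If $A\ne A^*$, let $i$ and $j$ be particles of $A$ and $A^*$. If $A=A^*$, let them be its two final copies. Since $f(A)\le f(A^*)$,
\[
f(A)\le\Psi\,e^{-\max(c_i,c_j)}.
\]
Let $A_0$ be the common ancestor of $A$ and $A^*$ at the start of the epoch at whose end $i$ and $j$ were separated. Its lag and its $s$ are at most $\theta n$, and its information grew by at most $\ell\Lambda$ in that epoch. By \eqref{diam},
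\[
\operatorname{diam}A_0\le e^{-I_{ij}+O(\theta n)}.
\]
The contribution of $A$ to the distortion is therefore at most
\[
\Psi\,e^{-\max(c_i,c_j)-\rho I_{ij}+O(\theta n)}\le\Psi\,e^{-nv(B,k)+O(\theta n)},
\]
by the encoder's guarantee and \eqref{E0}. Summing over the at most $2^S$ atoms, and over the stopped output strings by \eqref{sum}, gives
\[
D_n\le e^{-nv(B,k)+O(\theta n)}+e^{-nE_0(\rho)}.
\]
By \eqref{E0}, this proves the lemma.

\end{document}
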